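# Sort–partition–randomize under approximate local privacy: a sharp structure theorem and an optimal algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Nasser, Calmon and Issa proved that sort–partition–randomize (SPR) mechanisms are optimal for binary hypothesis testing under pure local differential privacy (LDP). They compute an optimal one in $O(k^3)$ time on $k$ symbols. We strengthen both results.

First, on any pair of hypotheses, every $(\varepsilon,\delta)$-LDP channel is reproduced exactly by a mixture of SPR mechanisms and non-private quantizers, in which the quantizers have total weight $\min\{4\delta/3,(1+2\delta)/3\}$. This function of $\delta$ is best possible, and $\delta=0$ gives their theorem. Second, an exactly optimal pure mechanism can be computed in $O(k\log k)$ time for every $f$-divergence and output budget. This matches a decision-tree lower bound.

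## 1. Setting and results

Let $p,q$ be distributions on $[k]$, with no symbol null under both, and let $r_x=p_x/q_x\in[0,\infty]$. Fix $\varepsilon>0$ and $\delta\in[0,1)$, and put
$$\lambda=e^\varepsilon,\qquad c=\lambda-1 .$$
A channel $Q$ with finitely many outputs and rows $Q_x$ is *$(\varepsilon,\delta)$-LDP* if $Q_x(A)\le\lambda Q_{x'}(A)+\delta$ for all $x,x',A$. It is *pure* if this holds with $\delta=0$. Its *image* is the pair of output laws $(pQ,qQ)$. Let $\mathcal R_\ell^\delta$ be the set of images of $(\varepsilon,\delta)$-LDP channels with outputs in $[\ell]$.

A *threshold quantizer* sorts the symbols by $r_x$, cuts them into $s\le\ell$ nonempty consecutive blocks, and gives the blocks distinct labels in $[\ell]$. An *SPR mechanism* then applies randomized response: it reports the true label with probability $\lambda/(c+s)$, and each of the other $s-1$ labels with probability $1/(c+s)$. Let $\mathcal T_\ell$ and $\mathcal S_\ell$ be the convex hulls of the images of threshold quantizers and of SPR mechanisms, respectively.

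For convex $f:(0,\infty)\to\mathbb R$ with $f(1)=0$, write $D_f(u\|v)=\sum_y v_yf(u_y/v_y)$, with the usual limiting conventions.

### Best previous results

**Pure privacy.** Building on Kairouz, Oh and Viswanath [2] and Pensia, Asadi, Jog and Loh [3], Ghazi et al. [1, Theorem 3.1] proved that $\mathcal R^0_\ell=\mathcal S_\ell$. They maximize any $f$-divergence in $O(\ell k^2)$ time, or $O(k^3)$ without an output budget. They leave approximate privacy open.

**Approximate privacy.** For $k=2$ it is optimal to reveal the input with probability $\delta$ and otherwise use randomized response [2]. Larger alphabets are posed there as an open question. Pensia et al. [3, Claim 6.4] bound the sample complexity by revealing the input with probability $\delta$ and otherwise using the best pure mechanism. They prove this bound tight for $k=2$. Contraction inequalities for general $k$ appear in [4, 5]. I know of no earlier result that determines the optimum within a constant factor for every $p,q,f$.

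### New results

Define
$$\delta^*=\min\Bigl\{\frac{4\delta}3,\ \frac{1+2\delta}3\Bigr\}.$$

**Theorem 1.** For all $p,q,\varepsilon,\delta,\ell$, with sums of sets in the Minkowski sense:

**(a)** $\ \delta\,\mathcal T_\ell+(1-\delta)\,\mathcal S_\ell\ \subseteq\ \mathcal R^\delta_\ell\ \subseteq\ \delta^*\mathcal T_\ell+(1-\delta^*)\,\mathcal S_\ell$.

**(b)** If $\ell\le3$, the first inclusion is an equality.

**(c)** For every $\delta\in(0,1)$, no smaller number depending only on $\delta$ can replace $\delta^*$ in (a), even for $k=3$ and $\ell=4$.

At $\delta=0$, part (a) is the main theorem of [1], which our proof does not use. The statement concerns images and is false for the channels themselves. For example, $Q_x(y)=\mathbf 1\{y\ne x\}/(k-1)$ is $(\varepsilon,\frac1{k-1})$-LDP. It has a zero in every column, so it has no pure component.

Let $D=D_f(p\|q)$, and let $V_\delta$ be the supremum of $D_f(pQ\|qQ)$ over all $(\varepsilon,\delta)$-LDP channels. *Leaky SPR* reveals the input with probability $\delta$, and otherwise runs an optimal SPR mechanism on a separate set of outputs. Its divergence is $\delta D+(1-\delta)V_0$, where $0\cdot\infty=0$.

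**Corollary 2.** For every $f$-divergence,
$$\delta D+(1-\delta)V_0\ \le\ V_\delta\ \le\ \delta^*D+(1-\delta^*)V_0,$$
and $\delta^*$ is best possible in the sense of Theorem 1(c). In particular, leaky SPR always attains at least $3/4$ of the optimum.

Moreover, for $p\neq q$ let $n_{\varepsilon,\delta}$ be the sample complexity of non-interactive $(\varepsilon,\delta)$-LDP testing with total error at most $0.1$. Let $n_\infty$ be the non-private sample complexity. Then, up to universal constants,
$$n_{\varepsilon,\delta}\asymp\min\{n_{\varepsilon,0},\ n_\infty/\delta\}.$$

So the bound of [3] is tight on every alphabet.

**Theorem 3.** Suppose that arithmetic, comparisons and evaluations of $f$ have unit cost, as in [1]. For every $\ell$, a pure mechanism with at most $\ell$ outputs maximizing $D_f(pQ\|qQ)$ can be computed exactly, as a partition, in deterministic $O(k\log k)$ time.

For strictly convex $f$, any decision tree with bounded branching that finds an optimal partition from $(p,q,\lambda,\ell)$ has depth $\Omega(k\log k)$.

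Theorem 3 also computes leaky SPR in $O(k\log k)$ time.

Two questions are not settled here. We do not identify the exact optimizer when $\delta>0$ and $\ell\ge4$; Section 3 shows that it need not be leaky SPR. Also, our sharpness example takes $\varepsilon\to\infty$, so a smaller weight may suffice for fixed $\varepsilon$.

## 2. The structure theorem

We first extract from a private channel one measure that controls all its rows on intervals. We then round that measure to randomized response. Write $(a,b]=\{a+1,\dots,b\}$.

In Lemma 4 and Proposition 5, $Q$ is an $(\varepsilon,\delta)$-LDP channel with ordered outputs $[n]$. The number $d$ is $\delta^*$; if $n\le3$ we also allow $d=\delta$. In both cases $\delta\le d<1$.

Put $M(A)=\max_xQ_x(A)$ and $m(A)=\min_xQ_x(A)$. Both are monotone, $M$ is subadditive, $m$ is superadditive on disjoint sets, and
$$m(A)=1-M(A^c),\qquad \lambda m(A)\ge M(A)-\delta. \tag{1}$$

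**Lemma 4.** There is a nonnegative measure $\theta$ on $[n]$ whose total mass $\Theta$ satisfies $\Theta\le1-d\le\lambda\Theta$, and such that for every interval $I$,
$$M(I)\le\min\{\,d+\lambda\theta(I),\ 1-\Theta+\theta(I)\,\}. \tag{2}$$

*Proof.* For an interval $J$, let $g(J)=(M(J)-d)_+/\lambda$. Let $\tau(I)$ be the maximum of $\sum g(J)$ over families of disjoint intervals inside $I$. By (1), $g\le m$, and hence $\tau\le m$.

Set $\Theta=\tau([n])$. Then $\lambda\Theta\ge\lambda g([n])=1-d>0$. Choose disjoint intervals $J_1<\dots<J_t$ attaining $\Theta$, all with $g(J_i)>0$. If row $x$ attains $M(J_1)$, then
$$\Theta\le M(J_1)-d+\sum_{i\ge2}m(J_i)\le\sum_iQ_x(J_i)-d\le1-d .$$

The key claim is that for every $0\le y\le n$, with $A=(0,y]$ and $B=(y,n]$,
$$\Theta\le m(A)+m(B). \tag{3}$$
At most one $J_i$ meets both $A$ and $B$.

*Case 1: none does.* Then $\Theta\le\tau(A)+\tau(B)\le m(A)+m(B)$.

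*Case 2: $J_1$ or $J_t$ does.* By symmetry, suppose it is $J_1=(a,b]$. Let $C=(b,n]$, which is contained in $B$ and contains $J_2,\dots,J_t$. By (1), $\lambda m(A)\ge1-m(B)-\delta$. Therefore
$$\lambda\bigl(m(A)+m(B)\bigr)\ge1-\delta+c\,m(C)=M((0,b])-\delta+\lambda m(C)\ge\lambda g(J_1)+\lambda\tau(C)\ge\lambda\Theta .$$

*Case 3: some $J_i$ with $1<i<t$ does.* Then $t\ge3$ and $n\ge4$, so $d=\delta^*$. Equivalently, $3d=2\delta+\min\{2\delta,1\}$. Applying (1) to the two parts of $J_i$ gives
$$\lambda\bigl(m(J_i\cap A)+m(J_i\cap B)\bigr)\ge(M(J_i)-2\delta)_+\ge M(J_i)-(3d-2\delta).$$
Apply (1) to the other $t-1$ intervals and use superadditivity:
$$\lambda\bigl(m(A)+m(B)\bigr)\ge\sum_jM(J_j)-3d-(t-3)\delta\ge\sum_j\bigl(M(J_j)-d\bigr)=\lambda\Theta .$$
This proves (3).

Now define
$$F(y)=\max\{\tau((0,y]),\ \Theta-m((y,n])\},\qquad 0\le y\le n .$$
Then $F(0)=0$ and $F(n)=\Theta$. For $a<b$, each of the two functions in the maximum increases by at least $g((a,b])$ from $a$ to $b$. Hence so does $F$. Thus $\theta(y)=F(y)-F(y-1)$ is nonnegative and satisfies $\theta(I)\ge g(I)$. This gives the first bound in (2).

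By (3) and $\tau\le m$, we have $F(a)\le m((0,a])$. By definition, $\Theta-F(b)\le m((b,n])$. So for $I=(a,b]$,
$$\Theta-\theta(I)=F(a)+\Theta-F(b)\le m(I^c)=1-M(I).$$
This is the second bound. ∎

Call a function on $[n]$ *single-peaked* if its superlevel sets are intervals. Given functions $u_x:[n]\to\mathbb R$, put $U=\sum_xu_x$. For nonempty $Z\subseteq[n]$, define
$$\operatorname{val}(Z)=\frac{\sum_{y\in Z}U(y)+c\sum_x\max_{y\in Z}u_x(y)}{|Z|+c}.$$
This is the total utility when each $x$ picks its favourite element of $Z$ and randomized response on $Z$ is applied. Note that $\operatorname{val}(\{y\})=U(y)$.

**Proposition 5.** If every $u_x$ is single-peaked and $v=\max_Z\operatorname{val}(Z)$, then
$$\sum_{x,y}Q_x(y)u_x(y)\le d\sum_x\max_yu_x(y)+(1-d)\,v .$$

*Proof.* Adding a constant to one $u_x$ changes both sides equally, so assume $u_x\ge0$. Take $\theta$ from Lemma 4 and set $h=(1-d-\Theta)/c$. Then $0\le h\le\Theta$, and (2) reads
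$$M(I)\le d+\theta(I)+c\min\{\theta(I),h\}. \tag{4}$$

If $h=0$, integrate (4) over the superlevel sets of each $u_x$ and sum over $x$. This bounds the utility by $d\sum_x\max u_x+\sum_y\theta(y)U(y)$. The last sum is at most $\Theta v=(1-d)v$.

If $h>0$, we use systematic sampling [10]. Lay out the outputs, in order, as half-open segments of lengths $\theta(1),\dots,\theta(n)$ filling $[0,\Theta)$. For $\xi\in[0,h)$, let $Z_\xi$ be the multiset of outputs hit by $\xi,\xi+h,\xi+2h,\dots$. It is nonempty because $h\le\Theta$. For every interval $I$,
$$\int_0^h|Z_\xi\cap I|\,d\xi=\theta(I),\qquad\int_0^h\mathbf 1\{Z_\xi\cap I\ne\emptyset\}\,d\xi=\min\{\theta(I),h\}.$$
Substitute these into (4), integrate over superlevel sets, and sum over $x$:
$$\sum_{x,y}Q_x(y)u_x(y)\le d\sum_x\max u_x+\int_0^h\Bigl(\sum_{y\in Z_\xi}U(y)+c\sum_x\max_{Z_\xi}u_x\Bigr)d\xi .$$
The integrand is at most $(|Z_\xi|+c)v$. To see this, apply the definition of $v$ to the underlying set of $Z_\xi$, and use $U(y)\le v$ for each extra copy. So the integral is at most $(\Theta+ch)v=(1-d)v$. ∎

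**Proof of Theorem 1(a) and (b).** For any channel $T$ and pure channel $S$, the mixture $\delta T+(1-\delta)S$ is $(\varepsilon,\delta)$-LDP. This gives the first inclusion.

Take $d=\delta^*$ for (a) and $d=\delta$ for (b). The set $d\,\mathcal T_\ell+(1-d)\mathcal S_\ell$ is compact and convex. It therefore suffices to show that every linear functional of the image,
$$\Lambda(Q)=\sum_y\bigl(a_y(pQ)_y+b_y(qQ)_y\bigr),$$
satisfies, for every $(\varepsilon,\delta)$-LDP channel $Q$,
$$\Lambda(Q)\le d\max_{\mathcal T_\ell}\Lambda+(1-d)\max_{\mathcal S_\ell}\Lambda. \tag{5}$$

Let $L_y(t)=a_yt+b_y(1-t)$ and $t_x=p_x/(p_x+q_x)$. Then $\Lambda(Q)=\sum_{x,y}Q_x(y)u_x(y)$ with $u_x(y)=(p_x+q_x)L_y(t_x)$.

Choose a minimal subfamily of the lines $L_y$ with the same upper envelope on $[0,1]$. Number it $1,\dots,n$ by increasing slope. Consecutive lines cross at points $\gamma_1<\dots<\gamma_{n-1}$, and $L_{y+1}(t)-L_y(t)$ has the sign of $t-\gamma_y$. Hence each $u_x$ is single-peaked on $[n]$.

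An output $y$ contributes to $\Lambda(Q)$ a nonnegative multiple of $L_y(t)$ for some $t\in[0,1]$. Relabel it by an element of $[n]$ whose line is highest at that $t$. This preserves privacy and does not decrease $\Lambda$. So Proposition 5 applies, and it remains to identify its two terms.

For any $Z$, the least maximizer of $L_y(t)$ over $y\in Z$ is nondecreasing in $t$. Picking favourites is therefore a threshold quantizer. With $Z=[n]$, this gives $\sum_x\max u_x\le\max_{\mathcal T_\ell}\Lambda$.

For general $Z$, let $Z'$ be the set of labels actually picked. Then $\operatorname{val}(Z)$ is a weighted average of $\operatorname{val}(Z')$ and the numbers $\operatorname{val}(\{y\})$ for $y\in Z\setminus Z'$. Each of these is the value of $\Lambda$ at an SPR mechanism. Thus $v\le\max_{\mathcal S_\ell}\Lambda$, which proves (5). ∎

**Proof of Corollary 2, apart from sharpness.** Leaky SPR gives the lower bound. We have $D_f\le D$ on $\mathcal T_\ell$ by data processing, and $D_f\le V_0$ on $\mathcal S_\ell$. Joint convexity and Theorem 1(a) give the upper bound. The factor $3/4$ follows from $\delta\le\delta^*\le4\delta/3$.

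Since $0\le V_0\le D$, these bounds give $V_\delta\asymp\max\{V_0,\delta D\}$. Apply this to the squared Hellinger distance. Up to universal constants, the non-interactive sample complexity is the reciprocal of the largest achievable squared Hellinger distance (a standard fact; see [3, Fact 2.7]). ∎

**Remark.** Proposition 5 is not restricted to two hypotheses. Take any Bayesian model on $[k]$, a finite set of real actions, and a loss convex in the action. The negative posterior loss at each $x$ is single-peaked. So for one observation, quantization followed by randomized response is Bayes optimal under pure LDP, and the same $\delta^*$ bound holds under approximate LDP.

## 3. Sharpness

Fix $\delta\in(0,1)$, let $\lambda\to\infty$, and put $\eta=\lambda^{-1/2}$. Take
$$p=(0,\tfrac12,\tfrac12),\quad q=(\tfrac12,\tfrac12,0),\quad \alpha=(1+2\eta,1,\eta,0),\quad\beta=(0,\eta,1,1+2\eta).$$
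For channels with four outputs, consider the following affine function of the image:
$$\mathcal E(Q)=2\sum_y\bigl(\alpha_y(pQ)_y+\beta_y(qQ)_y\bigr)-(1+\eta)=\sum_{x,y}Q_x(y)E_{xy},$$
where
$$E=\begin{pmatrix}0&\eta&1&1+2\eta\\ \eta&0&0&\eta\\ 1+2\eta&1&\eta&0\end{pmatrix}.$$
In particular, $\mathcal E\ge0$ for every channel.

*Pure channels.* Let $\Gamma=Q_1(1)+Q_2(2)+Q_2(3)+Q_3(4)$. Then $\mathcal E(Q)\ge\eta(3-\Gamma)$. If $Q$ is pure, we also have
$$\mathcal E(Q)\ge Q_3(1)+Q_3(2)+Q_1(3)+Q_1(4)\ge\Gamma/\lambda .$$
Together these give $\mathcal E(Q)\ge3/(\lambda+\sqrt\lambda)$.

*An approximately private channel.* Put
$$a=\frac{1-\delta}\lambda,\qquad b=\max\Bigl\{\frac{1/2-\delta}\lambda,\ \frac1{2\lambda^2}\Bigr\},\qquad \kappa=\frac1{2\lambda},$$
and, for large $\lambda$,
$$Q=\begin{pmatrix}1-a-b-\kappa&\kappa&b&a\\ a&\frac12-a&\frac12-a&a\\ a&b&\kappa&1-a-b-\kappa\end{pmatrix}.$$
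The difference $Q_x(y)-\lambda Q_{x'}(y)$ can be positive only in these cases:

- $(x,y)=(1,1)$ or $(3,4)$, where it is at most $1-\lambda a=\delta$;
- $(x,x',y)=(2,1,3)$ or $(2,3,2)$, where it is at most $\frac12-\lambda b\le\delta$.

Each ordered pair of rows has at most one such output, so $Q$ is $(\varepsilon,\delta)$-LDP. Moreover,
$$\mathcal E(Q)=2a+2b+O(\eta/\lambda)=\frac{2(1-\delta)+(1-2\delta)_++o(1)}\lambda=\frac{3(1-\delta^*)+o(1)}\lambda .$$

Suppose the second inclusion of Theorem 1(a) held for all $\varepsilon$ with weight $d$. Then $\mathcal E(Q)\ge3(1-d)/(\lambda+\sqrt\lambda)$. Letting $\lambda\to\infty$ gives $d\ge\delta^*$, which proves Theorem 1(c).

For Corollary 2, take the convex function $f(r)=2(1+\eta)-2\min_y(\alpha_yr+\beta_y)$, which has $f(1)=0$. The output divergence of any channel is $1+\eta$ minus the least value of $\mathcal E$ over relabellings of its outputs into $[4]$. Hence $D=1+\eta$, and
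$$D-V_0\ge\frac3{\lambda+\sqrt\lambda},\qquad D-V_\delta\le\frac{3(1-\delta^*)+o(1)}{\lambda}.$$
So $\delta^*$ is sharp there too. ∎

## 4. The algorithm

Sort the symbols and merge those with equal likelihood ratios. Merging does not change the set of images: replace the rows in each class by their $(p+q)$-weighted average. Thus $r_1<\dots<r_k$. Set $r_0=0$ and $r_{k+1}=\infty$.

For a block $(i,j]$, define
$$z(i,j)=(z_1,z_2)=(1,1)+c\sum_{x\in(i,j]}(p_x,q_x),\qquad\rho(i,j)=\frac{z_1}{z_2},\qquad w(i,j)=z_2f(z_1/z_2).$$
A partition into $s$ blocks is an increasing path from $0$ to $k$ with $s$ links. As in [1], its SPR mechanism has divergence $\bigl(\sum w\bigr)/(c+s)$. By Theorem 1 and convexity, it suffices to maximize this over paths with $s\le\ell$.

Weights are *Monge* if
$$w(i,j)+w(i',j')\ge w(i,j')+w(i',j)\qquad\text{for all } i<i'<j<j'. \tag{6}$$
This property speeds up non-private quantization [12], but **the private weights can violate it**. For example, take $p$ uniform on $[4]$, $q=(0.94,0.03,0.02,0.01)$, $\lambda=3$ and $f(r)=(r-2)_+$. Then $w(1,4)=0.26$, while $w(1,3)=w(2,4)=w(2,3)=0$. We will repair the weights without changing the optimum.

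### 4.1 Restoring the Monge property

Call $(i,j]$ *admissible* if $r_i\le\rho(i,j)\le r_{j+1}$. This notion does not depend on $f$.

**Lemma 6.**

(a) A block containing an admissible block is admissible.

(b) Inequality (6) holds whenever $(i',j]$ is admissible.

(c) For each $\ell$, some optimal partition has only admissible blocks.

*Proof.* (a) Adding symbol $j+1$ moves $\rho$ towards $r_{j+1}$ without passing it. Likewise, adding symbol $i$ moves $\rho$ towards $r_i$ without passing it.

(b) Let $f'$ be the right derivative, and define the linear form
$$H_\rho(z)=z_2f(\rho)+f'(\rho)(z_1-\rho z_2).$$
Then $H_\rho(z(i,j))\le w(i,j)$, with equality at $\rho=\rho(i,j)$. The tangent to $f$ at $\rho'$ minus the tangent at $\rho$ is nonnegative at $\rho'$ and has slope $f'(\rho')-f'(\rho)$. Consequently,
$$(H_{\rho'}-H_\rho)(p_x,q_x)\ge0\quad\text{if }\rho\le\rho'\le r_x\text{ or }r_x\le\rho'\le\rho. \tag{7}$$

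Take $\rho=\rho(i,j')$ and $\rho'=\rho(i',j)$. If $\rho\le\rho'$, then
$$\begin{aligned}w(i,j)+w(i',j')&\ge H_\rho(z(i,j))+H_{\rho'}(z(i',j'))\\&=w(i,j')+w(i',j)+c\sum_{x\in(j,j']}(H_{\rho'}-H_\rho)(p_x,q_x).\end{aligned}$$
The sum is nonnegative by (7), because $\rho'\le r_{j+1}$. If $\rho>\rho'$, use $H_{\rho'}(z(i,j))+H_\rho(z(i',j'))$ instead. The sum then runs over $(i,i']$, and (7) applies because $r_{i'}\le\rho'$.

(c) We may assume that $f$ is strictly convex. Indeed, we can apply that case to $f(r)+\eta(r-1)^2$ and let $\eta\downarrow0$, since there are finitely many partitions.

Take an optimal partition with the fewest blocks, say $s$. Consider adjacent blocks $(i,j]$ and $(j,j']$, with ratios $\rho$ and $\rho'$. If $\rho=\rho'$, merging their outputs preserves the divergence. Theorem 1 then gives an optimal partition with fewer blocks, a contradiction. Hence
$$(H_{\rho'}-H_\rho)(z)=\sigma(z_1-\gamma z_2),$$
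where $\sigma\ne0$ has the sign of $\rho'-\rho$, and $\gamma$ lies between $\rho$ and $\rho'$.

Move one symbol between these blocks, keeping randomized response on the same $s$ labels. The resulting channel is feasible even if a block becomes empty. The forms $H_\rho,H_{\rho'}$ bound the two new scores from below and equal the old scores before the move. Optimality, applied to symbols $j$ and $j+1$, therefore forces
$$\sigma(p_j-\gamma q_j)\le0\le\sigma(p_{j+1}-\gamma q_{j+1}).$$
Since $r_j<r_{j+1}$, we get $\sigma>0$ and $r_j\le\gamma\le r_{j+1}$. Thus $\rho\le\gamma\le r_{j+1}$ and $\rho'\ge\gamma\ge r_j$. These are the admissibility conditions at the cut $j$. The conditions at $0$ and $k$ are automatic. ∎

**Lemma 7.** After $O(k\log k)$ preprocessing, one can evaluate in constant time Monge weights $\tilde w\le w$ that equal $w$ on admissible blocks.

*Proof.* Both coordinates of $z(i,j)$ lie in $[1,\lambda]$. Convexity and $f(1)=0$ then give $|w|\le K:=\lambda^2\bigl(|f(\lambda)|+|f(1/\lambda)|\bigr)$.

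Let $N(i,j)$ be the number of inadmissible blocks containing $(i,j]$, and set
$$\tilde w=w-4KN .$$
By Lemma 6(a), $N$ vanishes on admissible blocks. For $i<i'<j<j'$, the quantity
$$N(i,j')+N(i',j)-N(i,j)-N(i',j')$$
counts the inadmissible blocks $(a,b]$ with $i<a\le i'$ and $j\le b<j'$. If $(i',j]$ is admissible, (6) for $\tilde w$ follows from Lemma 6(b). Otherwise the count is at least one, and $4K$ covers any violation by $w$.

To evaluate $N$, let $e(a)$ be the least $b$ such that $(a,b]$ is admissible, or $k+1$ if there is none. By Lemma 6(a), each $e(a)$ can be found by binary search, $e$ is nondecreasing, and $N(i,j)=\sum_{a\le i}(e(a)-j)_+$. Store the prefix sums of $e$ and, for each $j$, the first $a$ with $e(a)>j$. Then $N(i,j)$ takes constant time. ∎

By Lemmas 6(c) and 7, any path with $s\le\ell$ links maximizing $\bigl(\sum\tilde w\bigr)/(c+s)$ gives an optimal mechanism.

### 4.2 Maximizing the ratio

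Chi and Lian [6] recently gave an $O(k\log k)$ algorithm for Monge paths with a prescribed number of links. Combined with Lemma 7 and binary search over $s$, it gives $O(k\log^2k)$ time. To remove the extra logarithm, we give a parametric search that handles the ratio directly. We claim no novelty for the fixed-link bound.

For a segment $B=[a,b]$ of length $|B|=b-a$, let $G_B(s)$ be the largest $\tilde w$-weight of an $s$-link path from $a$ to $b$. Call a path *$\mu$-optimal* if it maximizes its weight minus $\mu$ times its number of links. Let $\nu_B(\mu)$ be the fewest links of a $\mu$-optimal path, with $\nu_{[a,a]}=0$.

We use three standard facts about Monge weights ([7, 8]; see [9, Sections 3–4] for a treatment including ties).

- **(F1)** $G_B$ is concave.
- **(F2)** $\nu_B(\mu)$ does not decrease when $B$ is extended at either end.
- **(F3)** In $O(|B|)$ time one can find $\mu$-optimal paths with the fewest links, with the most links, and with any given number in between.

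The *breakpoints* of $B$ are the numbers $G_B(s+1)-G_B(s)$, counted with multiplicity. By (F1), $\nu_B(\mu)-1$ is the number of breakpoints greater than $\mu$.

**Lemma 8.** Suppose an unknown real number $\mu^*$ can be compared with any given number in $O(k)$ time. Then in $O(k\log k)$ time one can find either $\mu^*$ itself, or an open interval containing $\mu^*$ and no breakpoint of $[0,k]$.

*Proof.* We maintain an open window $(\mu_-,\mu_+)$ containing $\mu^*$, initially $\mathbb R$. Let $\omega(B)$ be the number of breakpoints of $B$ in the window.

*Joining segments.* Let $a<j<b$. Take a $\mu$-optimal path $x_0<\dots<x_s$ on $[a,b]$ with the fewest links, and suppose $x_{i-1}<j\le x_i$. Its subpaths are also $\mu$-optimal with the fewest links. By (F2),
$$i-1\le\nu_{[a,j]}(\mu)\le i,\qquad s-i\le\nu_{[j,b]}(\mu)\le s-i+1 .$$
Hence $|\nu_{[a,b]}-\nu_{[a,j]}-\nu_{[j,b]}|\le1$. Applying this near both ends of the window gives
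$$\omega([a,b])\le\omega([a,j])+\omega([j,b])+2. \tag{8}$$

*Listing breakpoints.* The chord method of Eisner and Severance [11] lists the breakpoints of $B$ in the window in $O(|B|(1+\omega(B)))$ time, as follows. Let $s$ be the most links of a $\mu_+$-optimal path, and $s'$ the fewest links of a $\mu_-$-optimal path. For infinite ends use $s=1$ and $s'=|B|$, respectively. Then $\omega(B)=s'-s$.

If $s<s'$, apply (F3) at $\mu=(G_B(s')-G_B(s))/(s'-s)$. If the optimum equals $G_B(s)-\mu s$, all $s'-s$ breakpoints equal $\mu$. Otherwise we learn $G_B$ at a point strictly between $s$ and $s'$, and recurse on both sides. This makes $O(1+\omega(B))$ calls.

*The search.* At level $h=0,1,\dots,\lceil\log_2k\rceil$, cut $[0,k]$ at the multiples of $2^h$, giving $n_h=\lceil k/2^h\rceil$ segments. We ensure that $\sum_B\omega(B)\le n_h$ at the end of level $h$. At level $0$ there are no breakpoints.

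On entering level $h$, (8) gives $\sum_B\omega(B)\le n_{h-1}+2n_h\le4n_h$. List these breakpoints in $O(2^hn_h)=O(k)$ time. Compare their median with $\mu^*$. Either they are equal and we stop, or we shrink the window so that at most half of the breakpoints remain. Doing this twice restores the invariant.

Each level costs $O(k)$. After the last level at most one breakpoint of $[0,k]$ remains, and one more comparison finishes the search. ∎

**Proof of Theorem 3.** Write $G=G_{[0,k]}$ and $\mu^*=\max_sG(s)/(c+s)$. The sign of $\mu^*-\mu$ is the sign of
$$\max_s\{G(s)-\mu s\}-c\mu,$$
which (F3) computes in $O(k)$ time. Apply Lemma 8. The $\mu$-optimal paths do not change on an interval without breakpoints, so in either outcome we obtain a $\mu^*$-optimal path. This path has ratio $\mu^*$. Let $s^*$ be its number of links. If $s^*\le\ell$, we are done.

Suppose $s^*>\ell$. By (F1), each superlevel set $\{s:G(s)\ge\mu(c+s)\}$ of the ratio is an interval. So the ratio is nondecreasing on $[1,s^*]$, and a best $\ell$-link path is optimal.

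To find one, apply Lemma 8 to the breakpoint $G(\ell+1)-G(\ell)$. This number exceeds $\mu$ exactly when all $\mu$-optimal paths have more than $\ell$ links. It is below $\mu$ exactly when they all have at most $\ell$ links. Because it is a breakpoint, the search returns it exactly, and (F3) supplies the path. The total time, including sorting, is $O(k\log k)$.

For the lower bound, take $k=2n\ge4$, $\ell=n$, $q$ uniform, and $p_x$ proportional to $\lceil x/2\rceil$. As $\lambda\to\infty$, the divergence of randomized response on a partition tends to the divergence of the quantized pair. By strict convexity, this limit equals $D$ only if no block mixes different likelihood ratios.

So for large $\lambda$, the unique optimal partition into at most $n$ blocks consists of the $n$ pairs of equal ratio. Permuting the input symbols produces $(k-1)!!=2^{\Omega(k\log k)}$ different answers. A decision tree with bounded branching therefore has depth $\Omega(k\log k)$. For odd $k$, use the same construction with $\ell=\lceil k/2\rceil$. ∎

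## References

1. E. Ghazi, J. Nasser, F. Calmon, I. Issa. *Sort, partition, randomize: optimal binary hypothesis testing under local differential privacy.* arXiv:2606.07443, 2026.
2. P. Kairouz, S. Oh, P. Viswanath. *Extremal mechanisms for local differential privacy.* J. Mach. Learn. Res. 17, 2016.
3. A. Pensia, A. R. Asadi, V. Jog, P.-L. Loh. *Simple binary hypothesis testing under local differential privacy and communication constraints.* IEEE Trans. Inf. Theory 71, 2025. Numbering follows arXiv:2301.03566.
4. S. Asoodeh, M. Aliakbarpour, F. P. Calmon. *Local differential privacy is equivalent to contraction of $E_\gamma$-divergence.* arXiv:2102.01258, 2021.
5. T. Nuradha, I. George, C. Hirche. *Information contraction under $(\varepsilon,\delta)$-differentially private mechanisms.* arXiv:2601.16845, 2026.
6. S. Chi, J. Lian. *A deterministic $O(n\log n)$ algorithm for fixed-link shortest paths in concave Monge graphs.* arXiv:2611.37194, 2026.
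7. A. Aggarwal, B. Schieber, T. Tokuyama. *Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications.* Discrete Comput. Geom. 12, 1994.
8. R. Wilber. *The concave least-weight subsequence problem revisited.* J. Algorithms 9, 1988.
9. J. Z. Wan. *Finding a shortest $M$-link path in a Monge directed acyclic graph.* arXiv:2408.00227, 2024.
10. W. G. Madow. *On the theory of systematic sampling, II.* Ann. Math. Statist. 20, 1949.
11. M. J. Eisner, D. G. Severance. *Mathematical techniques for efficient record segmentation in large shared databases.* J. ACM 23, 1976.
12. K. Iwata, S. Ozawa. *Quantizer design for outputs of binary-input discrete memoryless channels using SMAWK algorithm.* IEEE ISIT, 2014.
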